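\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\newcommand{\eps}{\varepsilon}
\newcommand{\Xs}{X^{*}}
\newcommand{\Xss}{X^{**}}
\newcommand{\Xsss}{X^{***}}
\newcommand{\cW}{\mathcal W}
\newcommand{\wK}{\widetilde K}
\newcommand{\wW}{\widetilde W}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Diameter two properties and the geometry of the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Banach space with the local diameter 2 property never has a smooth bidual, whereas a space with the diameter 2 property can have a strictly convex bidual. This settles a problem of Abrahamsen, Lima, Nygaard and Troyanski. In fact, a space with separable dual has an equivalent norm with the diameter 2 property and strictly convex bidual if and only if it fails the convex point of continuity property. We also construct a strongly regular space with the diameter 2 property, and use it to show that the constant 2 in the first result is optimal. Finally, spaces with the local diameter 2 property+ are shown to have non-smooth dual.
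\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, unit sphere $S_X$ and dual $\Xs$. The space $X$ is \emph{strictly convex} if $S_X$ contains no non-trivial line segment, and \emph{smooth} if each point of $S_X$ has only one supporting functional in $S_{\Xs}$. Either property of $\Xs$ forces the other one on $X$.

A non-reflexive space cannot keep these properties far up its chain of duals: the third dual is not smooth and the fourth is not strictly convex (see \cite{ALNT} for the history). We ask how much earlier they are lost when the slices of $B_X$ are large. A \emph{slice} is a set
\[
 S(f,\eps)=\{x\in B_X: f(x)>1-\eps\},\qquad f\in S_{\Xs},\ \eps>0.
\]
The first three notions below are from \cite{ALN}, and the fourth goes back to \cite{IK}.

\begin{defn}
A Banach space $X$ has the
\begin{enumerate}
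\item \emph{local diameter 2 property} (LD2P) if $\diam S=2$ for all slices $S$;
\item \emph{diameter 2 property} (D2P) if $\diam U=2$ for all non-empty relatively weakly open $U\subset B_X$;
\item \emph{strong diameter 2 property} (SD2P) if $\diam C=2$ for all finite convex combinations $C$ of slices;
\item \emph{local diameter 2 property+} (LD2P+, also called the diametral LD2P) if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$ and all $x\in S\cap S_X$.
\end{enumerate}
\end{defn}

Abrahamsen, Lima, Nygaard and Troyanski \cite[Theorem~2.5 and Corollary~2.6]{ALNT} proved that the bidual of a space with the SD2P contains $L_1[0,1]$ isometrically, and so is neither smooth nor strictly convex. They asked whether the (L)D2P suffices for the latter conclusion and gave two partial results: $\Xss$ is not smooth if $X$ has the LD2P+, and $\Xss$ is not strictly convex if $X$ has the D2P and a bimonotone basis. The question on strict convexity is recorded as open in \cite{AHLT}. Much more is known about $X$ itself \cite{AHLT,AHNTT,NPTV}. Dantas, Kaasik and Perreau \cite{DKP} have recently shown that it can be strictly convex and smooth even under the Daugavet property, which implies all four properties above.

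The two halves of the problem turn out to have opposite answers.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $X$ has the LD2P, then $\Xss$ is not smooth. This fails if the diameter $2$ is replaced by any smaller lower bound.
\item Every space with separable dual that has an equivalent norm with the D2P, for instance $c_0$, has one for which the dual and the bidual are strictly convex.
\item There is a space with the D2P whose bidual is strictly convex and contains no isomorphic copy of $\ell_1$, hence none of $L_1[0,1]$.
\item If $X$ has the LD2P+, then $\Xs$ is not smooth, hence $\Xss$ is not strictly convex.
\end{enumerate}
\end{thm}

In Section~\ref{sec:smooth} we prove the first assertion of (i) by a category argument. In Section~\ref{sec:rotund} we prove a renorming theorem which contains (ii). It is stated in terms of the \emph{convex point of continuity property} (CPCP), which requires that every non-empty closed bounded convex set have non-empty relatively weakly open subsets of arbitrarily small diameter. If convex combinations of slices of the set are used instead, one gets the weaker property of \emph{strong regularity}.

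In Section~\ref{sec:example} we construct one space which gives both (iii) and the optimality in (i). L\'opez-P\'erez and Rueda Zoca \cite{LR} recently found, for each $\eps>0$, a strongly regular space in which the non-empty relatively weakly open subsets of the ball have diameter at least $2-\eps$. They asked whether such sets can all have radius $1$ in a strongly regular space, and whether radius $1$ can be achieved by renorming whenever the CPCP fails \cite[Questions~3 and~2]{LR}. We obtain even diameter $2$, for the first question in Corollary~\ref{cor:SR}, and for the second, when the dual is separable, in Corollary~\ref{cor:cpcp}.

In Section~\ref{sec:plus} we prove (iv) and show that the LD2P+ allows a strictly convex dual. The following table, which says which of the two properties can occur, is then complete. The row for the SD2P is from \cite[Section~2]{ALNT}, and the first entry of the last row follows from \cite{DKP}.
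\begin{center}
\begin{tabular}{l|ccc}
 & $X$ & $\Xs$ & $\Xss$\\ \hline
LD2P, D2P & each & each & strict convexity only\\
SD2P & each & each & neither\\
LD2P+ & each & strict convexity only & neither
\end{tabular}
\end{center}

For an equivalent norm $p$ we write $B_p$ for its closed unit ball and $p^*,p^{**},\dots$ for the successive dual norms. We will use twice that the quotient of a strictly convex dual space by a weak$^*$ closed subspace is strictly convex. This holds because every coset has an element of least norm.

\section{Smoothness of $\Xss$}\label{sec:smooth}

The following lemma turns approximate equality in the triangle inequality into exact equality in the bidual.

\begin{lem}\label{lem:baire}
Let $Y$ be a Banach space, let $O\subset Y\setminus\{0\}$ be open, and let $A\subset B_Y$ satisfy
\[
 \sup_{a\in A}\|y+a\|=\|y\|+1\qquad\text{for all }y\in O.
\]
Then for every $y$ in a dense $G_\delta$ subset of $O$ there is $w$ in the weak$^*$ closure of $A$ in $Y^{**}$ such that $w(f)=1$ whenever $f\in S_{Y^*}$ and $f(y)=\|y\|$.
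\end{lem}

\begin{proof}
Consider the open sets
\[
 G_k=\{y\in O: \|y\|-\|y-ta\|>t(1-1/k)\text{ for some }a\in A,\ t>0\}.
\]
Let $y\in O$, and let $t\in(0,1)$ be so small that $y+tB_Y\subset O$. Choose $a\in A$ with $\|y+a\|>\|y\|+1-t/k$. Then
\[
 \|y+ta\|\ge\|y+a\|-(1-t)>\|y\|+t(1-1/k),
\]
so $y+ta\in G_k$. Thus each $G_k$, and therefore $\bigcap_kG_k$, is dense in $O$.

Let $y\in\bigcap_kG_k$, with witnesses $a_k$ and $t_k$. If $f\in S_{Y^*}$ and $f(y)=\|y\|$, then
\[
 t_kf(a_k)=f(y)-f(y-t_ka_k)\ge\|y\|-\|y-t_ka_k\|>t_k(1-1/k).
\]
Hence any weak$^*$ cluster point $w$ of $(a_k)$ will do.
\end{proof}

\begin{thm}\label{thm:nonsmooth}
If $X$ has the LD2P and $0<\eps<1$, then some point of $S_{\Xss}$ has two supporting functionals at distance greater than $1-\eps$. In particular, $\Xss$ is not smooth and $\Xsss$ is not strictly convex.
\end{thm}

\begin{proof}
Fix $x_0\in S_X$ and put
\[
 O=\{f\in\Xs:f(x_0)>(1-\eps)\|f\|\},\qquad A=\{g\in S_{\Xs}:g(x_0)\le0\}.
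\]
We check the hypothesis of Lemma~\ref{lem:baire} for $Y=\Xs$; this step is the local octahedrality of $\Xs$ from \cite{HLP}. Let $f\in O$ and $\eta>0$. There are $u,v\in B_X$ with $f(u),f(v)>\|f\|-\eta$ and $g\in S_{\Xs}$ with $g(u-v)>2-\eta$. Evaluating at $u$ and at $v$ gives $\|f\pm g\|>\|f\|+1-2\eta$, and one of $g$ and $-g$ lies in $A$.

Let $f\in O$ and $w\in B_{\Xsss}$ be given by the lemma, and choose $z\in S_{\Xss}$ with $z(f)=\|f\|$. Both $f/\|f\|$ and $w$ support $B_{\Xss}$ at $z$. Since $w(x_0)\le0$, their values at $x_0$ differ by more than $1-\eps$.
\end{proof}

For strict convexity the lemma gives the following. Its hypothesis holds when all averages of two slices have diameter $2$, a condition which Haller \cite{H} has shown to be strictly weaker than the SD2P.

\begin{prop}\label{prop:two}
Suppose that $\sup\{\|u_1+u_2\|:u_1\in S_1,\ u_2\in S_2\}=2$ for all slices $S_1,S_2$ of $B_X$. Then $\Xss$ contains $\ell_1^2$ isometrically, so it is neither strictly convex nor smooth.
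\end{prop}

\begin{proof}
Let $Y=\Xs\times\Xs$ with the norm $\frac12(\|f_1\|+\|f_2\|)$, let $O$ consist of the pairs with both entries non-zero, and put $A_\theta=\{(g,\theta g):g\in S_{\Xs}\}$ for $\theta=\pm1$. Given $(f_1,f_2)\in O$ and $\eta>0$, there are $u_i\in B_X$ with $f_i(u_i)>\|f_i\|-\eta$ and $g\in S_{\Xs}$ with $g(u_1+\theta u_2)>2-\eta$. So Lemma~\ref{lem:baire} applies to $A_1$ and to $A_{-1}$.

Take $(f_1,f_2)$ in both of the resulting $G_\delta$ sets, and $z_i\in S_{\Xss}$ with $z_i(f_i)=\|f_i\|$. The functional $(g_1,g_2)\mapsto\frac12(z_1(g_1)+z_2(g_2))$ has norm one and norms $(f_1,f_2)$, so its supremum over each $A_\theta$ is $1$. Thus $\|z_1\pm z_2\|=2$, and $z_1,z_2$ span $\ell_1^2$.
\end{proof}

\section{Strict convexity of $\Xss$}\label{sec:rotund}

We now show that the hypothesis of Proposition~\ref{prop:two} cannot be replaced by the D2P.

\begin{thm}\label{thm:renorm}
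Let $X$ be a separable Banach space which has an equivalent norm with strictly convex bidual. Suppose that some closed subspace $Y$ of $X$ has separable dual and fails the CPCP. Then $X$ has an equivalent norm with the D2P for which $\Xs$ and $\Xss$ are strictly convex.
\end{thm}

We fix such $X$ and $Y$ until the theorem is proved, and assume that $\Xss$ is strictly convex. Choose $(f_k)\subset B_{\Xs}$ whose restrictions to $Y$ are dense in $B_{Y^*}$, and define
\[
 T:X\to H=(X/Y)\oplus_2\ell_2,\qquad Tx=\bigl(x+Y,(2^{-k}f_k(x))_k\bigr).
\]
The norms of $H$ and $H^{**}$ are denoted by $|\cdot|$. We need three facts.
\begin{itemize}
\item $H^{**}=(\Xss/Y^{\perp\perp})\oplus_2\ell_2$ is strictly convex.
\item $T^{**}$ is injective, since an element of its kernel lies in $Y^{\perp\perp}=Y^{**}$ and annihilates every $f_k$.
\item On bounded subsets of a coset of $Y$, the metric $|T(u-v)|$ induces the weak topology.
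\end{itemize}

\begin{defn}
Let $0<c<1$. An equivalent norm $p$ on $X$ is \emph{$c$-wide} if, whenever $p(x)<1$, $\eta>0$ and $E\subset X$ is a finite dimensional subspace, there are $u,v\in B_p\cap(x+Y)$ and $h\in E^\perp$ such that
\[
 |T(u-x)|<\eta,\quad |T(v-x)|<\eta,\quad p^*(h)\le1,\quad h(u)\ge c,\quad h(v)\le-c.
\]
We denote by $\cW$ the set of norms that are $c$-wide for all $c<1$.
\end{defn}

Every $p\in\cW$ has the D2P. Indeed, a non-empty relatively weakly open subset of $B_p$ contains a point $x$ with $p(x)<1$. For small $\eta$ it then contains $u$ and $v$, and $p(u-v)\ge2c$.

\begin{lem}\label{lem:wide}
There is a $c$-wide norm on $X$ for some $c>0$.
\end{lem}

\begin{proof}
Let $C\subset Y$ be a closed bounded convex set witnessing the failure of the CPCP, and let $B_p$ be the closure of $B_X+C-C$. Fix $\delta>0$ such that all non-empty relatively weakly open subsets of $C$ have $p$-diameter greater than $\delta$. Distances below refer to $p$.

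Let $p(x)<1$. Then $x\in B_X+C-C$, so $x$ belongs to a translate of $C$ contained in $B_p\cap(x+Y)$. In this translate there are points $y_j=x+d_j$ with $|Td_j|\to0$ and $p(d_j)>\delta/2$. We claim that
\[
 \liminf_j\dist(y_j,E)\ge\delta/4
\]
for every finite dimensional subspace $E$ containing $x$. We have $\dist(y_j,E)=\dist(d_j,E)$. Pass to a subsequence along which these numbers tend to their lower limit $l$ and nearest points to $d_j$ in $E$ converge to some $e$. Then $p(d_j-e)\to l$. Since $(d_j)$ is weakly null, $p(e)\le l$, and so $\delta/2\le2l$.

Now let $\eta$ and $E$ be given. We may assume $x\in E$. Put $\theta=\delta/5$. Using the claim twice, we find among the $y_j$ with $|Td_j|<\eta$ two points $u,v$ with $\dist(u,E)>\theta$ and $\dist(v,E+\mathbb Ru)>\theta$. Choose $h_1\in E^\perp$ and $h_2\in(E+\mathbb Ru)^\perp$ of norm at most $1/\theta$ with $h_1(u)=h_2(v)=1$. The functional $h=h_1-(1+h_1(v))h_2$ lies in $E^\perp$ and satisfies $h(u)=1$, $h(v)=-1$ and $p^*(h)\le(1+2\theta)/\theta^2$. So $c=\theta^2/(1+2\theta)$ works.
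\end{proof}

We will cut down the ball of a $c$-wide norm by curved constraints. If the result is to have the LD2P, the curvature cannot be uniform in the usual sense: two points $u,v$ which are weakly close to $x$ and at distance almost $2$ give a segment $[u,-v]$ close to the sphere. However, the image of this segment under $T$ may lie close to a line through the origin. We therefore ask for curvature only away from such lines.

For vectors $\xi,\zeta$ in a normed space put
\[
 \omega(\xi,\zeta)=|\xi|+|\zeta|-\max\{|\xi+\zeta|,|\xi-\zeta|\}.
\]
This function is non-negative, positively homogeneous, and $2$-Lipschitz in each variable. It vanishes on linearly dependent pairs, and in a strictly convex space only on those.

\begin{defn}
An equivalent norm $p$ on $X$ has \emph{property} (R) if for every $\alpha>0$ there is $\beta>0$ such that
\begin{equation}\label{eq:R}
 x,y\in B_p,\quad \omega(Tx,Ty)\ge\alpha\quad\Longrightarrow\quad p\Bigl(\frac{x+y}2\Bigr)\le1-\beta.
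\end{equation}
\end{defn}

\begin{lem}\label{lem:R}
If $p$ has property {\rm(R)}, then $p^{**}$ is strictly convex.
\end{lem}

\begin{proof}
Let $z_1\ne\pm z_2$ be unit vectors of $(\Xss,p^{**})$. Their images under $T^{**}$ are linearly independent, so $\alpha=\frac12\omega(T^{**}z_1,T^{**}z_2)$ and $a_\pm=|T^{**}(z_1\pm z_2)|$ are positive. Give $X\times X$ the norm
\[
 \max\bigl\{p(x),\ p(y),\ |T(x+y)|/a_+,\ |T(x-y)|/a_-\bigr\}.
\]
It comes from an isometric embedding into a finite $\ell_\infty$-sum, so its bidual norm is given by the same formula. By Goldstine's theorem there is a net $(x_i,y_i)$ in its unit ball converging weak$^*$ to $(z_1,z_2)$. Weak$^*$ lower semicontinuity of $|\cdot|$ gives $\liminf_i\omega(Tx_i,Ty_i)\ge2\alpha$. Hence \eqref{eq:R} eventually applies, and $p^{**}((z_1+z_2)/2)\le1-\beta$.
\end{proof}

\begin{lem}\label{lem:phi}
Let $L\subset H$ be a subspace of dimension at most one, and put
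\[
 \varphi_L(\xi)=\frac{\dist(\xi,L)^2}{2-|\xi|^2},\qquad \xi\in B_H.
\]
Then $0\le\varphi_L(\xi)\le\dist(\xi,L)^2\le1$, and $\varphi_L$ is even, $4$-Lipschitz and convex. Moreover, both $\varphi=\varphi_L$ and $\varphi=|\cdot|^2$ satisfy
\begin{equation}\label{eq:defect}
 \varphi\Bigl(\frac{\xi+\zeta}2\Bigr)\le\frac{\varphi(\xi)+\varphi(\zeta)}2-\frac{\omega(\xi,\zeta)^4}{256},\qquad \xi,\zeta\in B_H.
\end{equation}
\end{lem}

\begin{proof}
Write $d=\dist(\cdot,L)$. The functions $d^2$ and $(2-|\cdot|^2)^{-1}$ are even, $2$-Lipschitz and bounded by $1$ on $B_H$. So only \eqref{eq:defect}, which implies convexity, needs proof. Put $m=(\xi+\zeta)/2$ and $\omega=\omega(\xi,\zeta)\le2$. Then
\[
 s:=\frac{|\xi|^2+|\zeta|^2}2-|m|^2\ge\Bigl(\frac{|\xi|+|\zeta|}2\Bigr)^2-|m|^2\ge\frac{\omega^2}4,
\]
which settles the case of $|\cdot|^2$. Let $a=(\varphi_L(\xi)+\varphi_L(\zeta))/2$. By convexity of $d$ and the Cauchy--Schwarz inequality,
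\begin{equation}\label{eq:CS}
 d(m)^2\le\Bigl(\frac{d(\xi)+d(\zeta)}2\Bigr)^2\le a\,(2-|m|^2-s).
\end{equation}
Hence $\varphi_L(m)\le a-as/2$. As $\omega(\cdot,\cdot)$ vanishes on $L\times L$, we have $\omega\le2(d(\xi)+d(\zeta))$, so \eqref{eq:CS} also gives $a\ge\omega^2/32$. Thus $as/2\ge\omega^4/256$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:cut}
Let $p$ be $c$-wide and $0<\eps<1$. There is $q\in\cW$ with property {\rm(R)} such that $p\le q\le p/((1-\eps)^2c)$.
\end{prop}

\begin{proof}
Multiplying $T$ by a positive constant affects neither wideness nor (R), so assume $|Tx|\le p(x)$ for all $x$. Let $(x_n)_{n\ge1}$ be a dense sequence in $B_p$ in which every term occurs infinitely often, and put $L_n=\mathbb R\,Tx_n$. We will choose inductively $u_n,v_n\in B_p$ and $h_n\in\Xs$, with $p^*(h_n)\le1/((1-\eps)c)$, such that $h_n$ vanishes on
\[
 E_n=\spann\bigl(\{x_i:i\le n\}\cup\{u_i,v_i:i<n\}\bigr).
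\]
These choices define convex functions on $B_p$ by
\[
 F_0(x)=p(x)+\eps|Tx|^2,\qquad F_n(x)=|h_n(x)|+\eps\varphi_{L_n}(Tx)\quad(n\ge1).
\]

Call $n$ \emph{active} if $F_i(x_n)<1$ for $0\le i<n$. If $n$ is not active, put $u_n=v_n=0$ and $h_n=0$. If $n$ is active, choose $r$ with
\[
 \max\{p(x_n),1-\eps\}<r<1-\eps|Tx_n|^2.
\]
Let $0<\eta\le1/n$. Applying $c$-wideness at $x_n/r$ and multiplying by $r$, we get $u,v\in rB_p\cap(x_n+Y)$ and $h\in E_n^\perp$ with
\[
 |T(u-x_n)|,\ |T(v-x_n)|<\eta,\qquad p^*(h)\le1,\qquad h(u),\ -h(v)\ge rc.
\]
If $\eta$ is small enough, then $F_i(u),F_i(v)<1$ for $0\le i<n$. For $i=0$ this follows from the choice of $r$. For $i\ge1$ it holds because $F_i$ is continuous on $B_p\cap(x_n+Y)$ for the metric given by $T$. Put $h_n=h/((1-\eps)c)$. Since $h_n(x_n)=0$, $h_n(u)\ge1$ and $h_n(v)\le-1$, we can pick $u_n\in[x_n,u]$ and $v_n\in[x_n,v]$ with
\[
 h_n(u_n)=-h_n(v_n)=1-1/n.
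\]
This completes the induction.

The function $F=\sup_{n\ge0}F_n$ is convex, even, and $M$-Lipschitz on $(B_p,p)$ for some $M\ge1$, and $F(0)=0$. The set $\{x\in B_p:F(x)\le1\}$ contains $(1-\eps)^2cB_p$. It is therefore the unit ball of a norm $q$ satisfying the stated inequalities, and $q^*(h_n)\le1$ for all $n$. If $n$ is active, then $u_n,v_n\in B_q$. Indeed, at these two points we have $F_i<1$ for $i<n$ by convexity, $F_n\le1-1/n+\eps/n^2\le1$, and $F_i\le\eps$ for $i>n$.

Let us show that $q\in\cW$. Let $q(x)<\lambda<1$. Choose a term $x'$ of the sequence $(x_n)$ so close to $x/\lambda$ that $q(x')<1$ and $q(x-\lambda x')\le1-\lambda$. By convexity $F(x')\le q(x')<1$, so every $n$ with $x_n=x'$ is active. For these $n$ the points
\[
 u_n'=x+\lambda(u_n-x'),\qquad v_n'=x+\lambda(v_n-x')
\]
lie in $B_q\cap(x+Y)$, and their images under $T$ tend to $Tx$. The sequence $(h_n)$ is bounded and eventually vanishes at each $x_i$, so it is weak$^*$ null. Hence $h_n(u_n')\to\lambda$ and $h_n(v_n')\to-\lambda$ along these $n$. Also, $\dist(h_n,E^\perp)=\|h_n|_E\|\to0$ for every finite dimensional $E$. Replacing $h_n$ by a nearby element of $E^\perp\cap B_{q^*}$, and taking $\lambda$ close to $1$, we see that $q\in\cW$.

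Finally, let $x,y\in B_q$ with $\omega(Tx,Ty)\ge\alpha$. Put $m=(x+y)/2$ and $\theta=\eps\alpha^4/256$. By \eqref{eq:defect}, $F_n(m)\le1-\theta$ for all $n\ge0$. Thus $p(m)\le F(m)\le1-\theta$. It follows that $(1+\theta/M)m$ lies in $B_p$ and that $F\le1$ at this point. So $q(m)\le(1+\theta/M)^{-1}$, which proves (R).
\end{proof}

The D2P and a strictly convex bidual are now at hand. To get a strictly convex dual at the same time we use Baire's theorem in a space of norms, an idea of Fabian, Zaj\'{\i}\v{c}ek and Zizler \cite{FZZ}.

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
The equivalent norms on $X$ form a complete metric space under $\sup_{x\ne0}|\log(p(x)/q(x))|$. The subset $\cW$ is non-empty by Lemma~\ref{lem:wide} and Proposition~\ref{prop:cut}. It is also closed. To see this, note that $\cW$ is stable under positive multiples. So if $p$ is in its closure and $\lambda>1$, there is $q\in\cW$ with $p\le q\le\lambda p$. When $p(x)<1/\lambda$, witnesses $u,v,h$ for $q$ with constant $c$ give witnesses $u,v,h/\lambda$ for $p$ with constant $c/\lambda$. Letting $\lambda\to1$ gives $p\in\cW$.

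Let $V:\ell_2\to X$ be a compact operator with dense range. Say that $p$ has property (R$^*$) if (R) holds with $p^*$ and $V^*$ in place of $p$ and $T$. Since $V^*$ is injective, (R$^*$) implies that $p^*$ is strictly convex.

Norms with (R) are dense in $\cW$ by Proposition~\ref{prop:cut}. To see that the same is true of (R$^*$), let $p\in\cW$ and $\eps>0$, put $C=\eps V(B_{\ell_2})$, and define $q$ by $B_q=B_p+C$. Then $q^*(f)=p^*(f)+\eps\|V^*f\|$, so
\[
 q^*(f+g)\le q^*(f)+q^*(g)-\eps\,\omega(V^*f,V^*g),
\]
and $q$ has (R$^*$). If $q(x)<1$, write $x=x'+k$ with $p(x')<1$ and $k\in C$. Apply the wideness of $p$ at $x'$, after enlarging $E$ so that it contains $k$ and a finite $\eta$-net of the compact set $C$. Then $u+k,v+k\in B_q\cap(x+Y)$, $h(k)=0$ and $q^*(h)\le1+\eta$. Hence $q\in\cW$, and $q\to p$ as $\eps\to0$.

Let $\mathcal O_k$ be the set of $p\in\cW$ for which \eqref{eq:R} holds with some $\alpha<1/k$ and some $\beta>0$. Define $\mathcal O_k^*$ in the same way from (R$^*$). These sets are dense in $\cW$. They are open: if $p$ satisfies \eqref{eq:R} and $p/\lambda\le q\le\lambda p$, then $q$ satisfies it with $\lambda\alpha$ in place of $\alpha$ and $\lambda^2(1-\beta)$ in place of $1-\beta$, and likewise for the dual norms. So $\bigcap_k(\mathcal O_k\cap\mathcal O_k^*)$ is dense in $\cW$. Its members have the D2P, (R) and (R$^*$), and Lemma~\ref{lem:R} finishes the proof.
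\end{proof}

The theorem applies to every separable space which contains $c_0$ and has a strictly convex bidual. For spaces with separable dual it gives a characterization.

\begin{cor}\label{cor:cpcp}
If $\Xs$ is separable, the following statements are equivalent.
\begin{enumerate}
\item $X$ fails the CPCP.
\item $X$ has an equivalent norm with the D2P.
\item $X$ has an equivalent norm with the D2P for which $\Xs$ and $\Xss$ are strictly convex, so that $X$ and $\Xs$ are both strictly convex and smooth.
\end{enumerate}
\end{cor}

\begin{proof}
Only (i) $\Rightarrow$ (iii) needs proof. Take $Y=X$. Then $T$ maps into $\ell_2$ and $T^{**}$ is injective, so the norm $\|x\|+|Tx|$ has a strictly convex bidual. Now apply Theorem~\ref{thm:renorm}.
\end{proof}

\begin{rem}
For $X=Y=c_0$ the supremum norm belongs to $\cW$: replace a late coordinate of $x$ by $\pm1$ and perturb the corresponding coordinate functional. So the norm in (iii) can be taken arbitrarily close to the supremum norm. Consequently, the bimonotone basis in \cite[Proposition~2.10]{ALNT} cannot be replaced by a basis whose interval projections have norm at most $1+\eps$.
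\end{rem}

We do not know whether, in Theorem~\ref{thm:renorm}, it is enough that $X$ itself fail the CPCP when $\Xs$ is non-separable. The separability of $X$, however, cannot be omitted.

\begin{prop}
Let $X=c_0\oplus\ell_2(I)$, where $|I|>2^{\aleph_0}$. Then $X$ has an equivalent norm with the D2P and an equivalent norm with strictly convex bidual, but none with both properties.
\end{prop}

\begin{proof}
The $\ell_\infty$-sum has the D2P, and the $\ell_2$-sum has a strictly convex bidual once $c_0$ is suitably renormed. Suppose that some equivalent norm has both properties. Let $Q$ be the projection onto $\ell_2(I)$ along $c_0$, and let $\mathcal G\subset S_{\Xs}$ be countable with $\sup_{g\in\mathcal G}g(x)=\|x\|$ for $x\in c_0$.

Let $U\subset B_X$ be non-empty and relatively weakly open, and let $\eps>0$. Bounded sets in a Hilbert space have slices of arbitrarily small diameter, so after shrinking $U$ we may assume $\diam Q(U)<\eps$. Take $u,v\in U$ with $\|u-v\|>2-\eps$. As $u-v$ is within $\eps$ of $c_0$, some $g\in\mathcal G$ has $g(u-v)>2-3\eps$, and so $g(u)>1-3\eps$. By the theorems of Goldstine and Baire,
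\[
 D=\{z\in B_{\Xss}:\sup\nolimits_{g\in\mathcal G}z(g)=1\}
\]
is weak$^*$ dense in $B_{\Xss}$. By strict convexity, $z\in D$ is determined by any sequence $(g_k)\subset\mathcal G$ with $z(g_k)\to1$. Hence $|D|\le2^{\aleph_0}$. Each element of $\Xss=\ell_\infty\oplus\ell_2(I)$ has countable support in $I$, so some coordinate functional vanishes on $D$. This contradicts the density of $D$.
\end{proof}

\section{A strongly regular space with the diameter 2 property}\label{sec:example}

The SD2P puts a copy of $L_1[0,1]$ in the bidual, which is an isomorphic restriction. Our aim here is to show that the D2P does not, and that the obstruction in Theorem~\ref{thm:nonsmooth} is purely isometric.

\begin{thm}\label{thm:example}
There is a Banach space $Z$, with $Z^*$ separable and $Z^{**}/Z$ reflexive, such that:
\begin{enumerate}
\item $Z$ has the D2P, and $Z^*$ and $Z^{**}$ are strictly convex.
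\item For every $\eps>0$ there is a $(1+\eps)$-equivalent norm on $Z$ for which $Z^{**}$ and $Z^{***}$ are strictly convex, so that $Z^{**}$ is also smooth, while all non-empty relatively weakly open subsets of the unit ball have diameter at least $2/(1+\eps)$.
\end{enumerate}
\end{thm}

We apply the interpolation method of \cite{DFJP} to a convex set without small weakly open subsets. This scheme is due to Ghoussoub, Maurey and Schachermayer \cite[Section~VI]{GMS} and is also followed in \cite{LR}. Our set is different from theirs. It is a variant of the Poulsen-type subsets of $c_0$ of Argyros, Odell and Rosenthal \cite{AOR}; sets of this kind were used for diameter 2 problems in \cite{BLR}.

Let $(e_n)$ be the unit vector basis of $c_0$, and let $P_n$ be the projection of $\ell_\infty$ onto the first $n$ coordinates. Let $(b_n)$ list the finitely supported rational sequences, each infinitely often. Put $K_0=\{0\}$ and
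\[
 K_n=\conv\bigl(K_{n-1}\cup\{a_n+e_n,\,a_n-e_n\}\bigr),
\]
where $a_n=b_n$ if $b_n\in K_{n-1}$, and $a_n=0$ otherwise. Let $K=\bigcup_nK_n\subset B_{c_0}$. The rational points are dense in each $K_n$, and each of them equals $a_m$ for infinitely many $m$.

Let $\wK$ be the weak$^*$ closure of $K$ in $\ell_\infty$, and let $\Gamma$ be its set of extreme points. By Choquet's theorem every $z\in\wK$ is the barycenter of a probability measure on $\Gamma$, which we say \emph{represents} $z$. By Bauer's theorem the only probability measure on $\wK$ with barycenter $\gamma\in\Gamma$ is $\delta_\gamma$. For both results see \cite{Ph}.

\begin{lem}\label{lem:K}
\leavevmode
\begin{enumerate}
\item If $\gamma,\gamma'\in\Gamma$ are distinct, then $\min\{|\gamma(n)|,|\gamma'(n)|\}\to0$.
\item If $\mu$ represents $z\in\wK$, then $z-\sum_{\gamma\in\Gamma}\mu(\{\gamma\})\gamma\in c_0$.
\end{enumerate}
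\end{lem}

\begin{proof}
By induction $P_nK\subset K_n$, and hence $P_n\wK\subset K_n$. Since $a_n\in K_{n-1}$, we can write, for $z\in\wK$,
\begin{equation}\label{eq:dec}
 P_nz=|z(n)|a_n+z(n)e_n+(1-|z(n)|)k_n\qquad\text{with }k_n\in K_{n-1}.
\end{equation}
Suppose that $n_1<n_2<\cdots$ and $a_{n_j}\to\xi$ weak$^*$. We claim that $\gamma(n_j)\to0$ for all $\gamma\in\Gamma\setminus\{\xi\}$. Otherwise, passing to the limit in \eqref{eq:dec} along a subsequence gives $\gamma=t\xi+(1-t)k$ with $0<t\le1$ and $k\in\wK$. As $\gamma$ is extreme, $\gamma=\xi$, a contradiction.

Every increasing sequence of integers has a subsequence $(n_j)$ of this kind. Since one of $\gamma,\gamma'$ differs from $\xi$, we get (i). The $n_j$-th coordinate of the vector in (ii) is $\int\gamma(n_j)\,d\mu_c(\gamma)$, where $\mu_c$ is the atomless part of $\mu$. It tends to $0$ by dominated convergence, which gives (ii).
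\end{proof}

We recall \cite[Lemma~1]{DFJP}. Let $W$ be a bounded symmetric convex subset of a Banach space $E$. For $j\ge1$ let $\|\cdot\|_j$ be the gauge of $2^jW+2^{-j}B_E$, and let $\Delta(W)$ be the space of those $x\in E$ for which $(\sum_j\|x\|_j^2)^{1/2}$ is finite. With this norm $\Delta(W)$ is a Banach space whose unit ball contains $W$. The inclusion $J:\Delta(W)\to E$ is bounded, $J^{**}$ is injective, and $(J^{**})^{-1}(E)=\Delta(W)$. Moreover, $\Delta(W)$ is reflexive if $W$ is relatively weakly compact.

Take $E=c_0$, $W=K-K$ and $Z=\Delta(W)$. As $J^{**}$ is injective, $J^*(\ell_1)$ is dense in $Z^*$, so $Z^*$ is separable. We regard $Z^{**}$ as a linear subspace of $\ell_\infty$ by means of $J^{**}$. Then $Z^{**}\cap c_0=Z$, the weak$^*$ topology of $B_{Z^{**}}$ is that of coordinatewise convergence, and
\[
 \wK\subset\wW:=\wK-\wK\subset B_{Z^{**}}.
\]
Let $\pi:\ell_\infty\to\ell_\infty/c_0$ be the quotient map. We keep the symbol $\|\cdot\|_j$ for the bidual norm on $\ell_\infty$, whose unit ball is $2^j\wW+2^{-j}B_{\ell_\infty}$, and for its quotient norm, which is the gauge of $2^j\pi(\wW)+2^{-j}B_{\ell_\infty/c_0}$.

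The space $Z$ is the diagonal of $G=(\sum_j(c_0,\|\cdot\|_j))_{\ell_2}$. Hence, for $z\in Z^{**}$,
\begin{equation}\label{eq:norms}
 \|z\|^2=\sum_j\|z\|_j^2,\qquad
 \tfrac12\dist(z,Z)\le\Bigl(\sum_j\|\pi z\|_j^2\Bigr)^{1/2}\le\dist(z,Z).
\end{equation}
For the inequalities, note that the middle term is $\dist(z,G)$, computed in $G^{**}$, and that $\dist(y,Z)\le\|y-z\|$ for all $y\in G$ because $z$ annihilates $Z^\perp\subset G^*$.

\begin{lem}\label{lem:Z}
The space $Z$ fails the CPCP, and $Z^{**}/Z$ is reflexive.
\end{lem}

\begin{proof}
The vectors $e_n$ lie in $W$, so they are weakly null in $Z$. Their norms in $Z$ are bounded below, since $J$ is bounded. A non-empty relatively weakly open subset of the closure of $K$ in $Z$ contains a rational point $a\in K$, and hence both points $a\pm e_n$ for some $n$. Thus $Z$ fails the CPCP.

By Lemma~\ref{lem:K}~(i), $\|\sum_{\gamma\in A}\pm\pi\gamma\|\le1$ in $\ell_\infty/c_0$ for all finite $A\subset\Gamma$ and all signs. Therefore
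\begin{equation}\label{eq:l1}
 \sum_{\gamma\in\Gamma}|\Lambda(\pi\gamma)|<\infty\qquad\text{for all }\Lambda\in(\ell_\infty/c_0)^*,
\end{equation}
and so $\pi(\Gamma)\cup\{0\}$ is weakly compact. Its closed convex hull is weakly compact by Krein's theorem, and contains $\pi(\wK)$ by Lemma~\ref{lem:K}~(ii). Hence $\Delta(\pi(\wW))$ is reflexive. By \eqref{eq:norms}, $Z^{**}/Z$ embeds isomorphically into it.
\end{proof}

In the next lemma, the \emph{oscillation} of a functional $\Psi\in Z^{***}$ at $\gamma\in\Gamma$ is the infimum of $\diam\Psi(U)$ over the weak$^*$ neighbourhoods $U$ of $\gamma$ in $\wK$.

\begin{lem}\label{lem:osc}
Let $\Phi\in Z^{***}$ vanish on $Z$. Then the oscillation of $\Phi$ at each $\gamma\in\Gamma$ equals $|\Phi(\gamma)|$. If $\Phi$ also vanishes on $\Gamma$, then $\Phi=0$.
\end{lem}

\begin{proof}
The series in Lemma~\ref{lem:K}~(ii) converges absolutely in $Z^{**}$, and $Z^{**}\cap c_0=Z$. Hence
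\begin{equation}\label{eq:atoms}
 \Phi(z)=\sum_{\gamma\in\Gamma}\mu(\{\gamma\})\Phi(\gamma)\qquad\text{whenever $\mu$ represents }z\in\wK.
\end{equation}
By \eqref{eq:norms} and the Hahn--Banach theorem, $\Phi(z)=\sum_j\Lambda_j(\pi z)$ on $Z^{**}$, where $\Lambda_j\in(\ell_\infty/c_0,\|\cdot\|_j)^*$ have square summable norms. Since $\|\pi\gamma\|_j\le2^{-j}$, this series converges uniformly on $\Gamma$. So \eqref{eq:l1} gives $(\Phi(\gamma))_{\gamma}\in c_0(\Gamma)$.

Let $z_i\to\gamma\in\Gamma$ be a weak$^*$ convergent sequence in $\wK$, and let $\mu_i$ represent $z_i$. By Bauer's theorem $\mu_i\to\delta_\gamma$ weak$^*$, so $\mu_i(A)\to0$ for each finite $A\subset\Gamma\setminus\{\gamma\}$. By \eqref{eq:atoms},
\[
 \Phi(z_i)-\mu_i(\{\gamma\})\Phi(\gamma)\to0.
\]
Thus all cluster values of $\Phi(z_i)$ lie between $0$ and $\Phi(\gamma)$. As $\wK$ is metrizable, the oscillation is at most $|\Phi(\gamma)|$. Equality holds because every neighbourhood of $\gamma$ meets $K$, where $\Phi=0$.

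By \eqref{eq:atoms}, the last assertion follows once $\spann\wK$ is shown to be norm dense in $Z^{**}$. Let $z\in Z^{**}$ and $t_n=\|z\|_n$, so that $(t_n)\in\ell_2$. Write $z=2^nt_nw_n+r_n$ with $w_n\in\wW$ and $\|r_n\|_\infty\le2^{-n}t_n$. Then $r_n\in Z^{**}$ and
\[
 \|r_n\|_j\le2^{j-n}t_n\quad(j\le n),\qquad \|r_n\|_j\le t_j+2^{n-j}t_n\quad(j>n).
\]
By \eqref{eq:norms}, $\|r_n\|\to0$.
\end{proof}

\begin{prop}\label{prop:third}
The space $Z$ has an equivalent norm $r$ such that $r^{**}$ and $r^{***}$ are strictly convex.
\end{prop}

\begin{proof}
Let $\mathcal U$ be a countable base of non-empty convex open sets for the weak$^*$ topology of $\wK$, and let $(x_k)$ be dense in $B_Z$. Let $(D_i)$ enumerate the segments $[-x_k,x_k]$ together with the sets $(U\cap K)-(U\cap K)$, $U\in\mathcal U$. These are symmetric convex subsets of $B_Z$. With bars denoting weak$^*$ closures in $Z^{**}$, put $s_i(\Psi)=\sup\Psi(\overline{D_i})$ for $\Psi\in Z^{***}$. According to the type of $D_i$, this seminorm is $|\Psi(x_k)|$ or $\diam\Psi(\overline U)$.

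The set
\[
 D=\Bigl\{\sum_i2^{-i}t_id_i: \sum_it_i^2\le1,\ d_i\in D_i\Bigr\}\subset Z
\]
is bounded, symmetric and convex. By compactness, $\overline D$ is given by the same formula with $d_i\in\overline{D_i}$. Let $r_0$ be the norm whose unit ball is the norm closure of $B_Z+D$. Its bidual ball is $B_{Z^{**}}+\overline D$, so
\[
 r_0^{***}(\Psi)=\|\Psi\|+\sigma(\Psi),\qquad\text{where }\ \sigma(\Psi)=\Bigl(\sum_i4^{-i}s_i(\Psi)^2\Bigr)^{1/2}.
\]

Suppose that $\sigma$ takes the same value at $\Psi_1$, $\Psi_2$ and $\Psi_3=(\Psi_1+\Psi_2)/2$. By convexity, so does every $s_i$. The segments show that the three functionals agree on $Z$. Thus $\Psi_l=f+\Phi_l$, where $f\in Z^*$ and each $\Phi_l$ vanishes on $Z$. The other sets $D_i$ show that the $\Psi_l$ have the same oscillation at each $\gamma\in\Gamma$. Since $f$ is weak$^*$ continuous, Lemma~\ref{lem:osc} gives
\[
 |\Phi_1(\gamma)|=|\Phi_2(\gamma)|=\tfrac12|\Phi_1(\gamma)+\Phi_2(\gamma)|.
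\]
So $\Phi_1=\Phi_2$ on $\Gamma$, and $\Psi_1=\Psi_2$ by the same lemma. Hence $\sigma$ is a strictly convex norm, and therefore so is $r_0^{***}$.

Finally, take $T:Z\to\ell_2$ with $T^{**}$ injective, and put $r(x)=(r_0(x)^2+\|Tx\|^2)^{1/2}$. Then $r^{**}$ is strictly convex. As $(Z,r)$ embeds isometrically into $(Z,r_0)\oplus_2\ell_2$, its third dual is the quotient of $(Z^{***},r_0^{***})\oplus_2\ell_2$ by a weak$^*$ closed subspace. So $r^{***}$ is strictly convex too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:Z} and Corollary~\ref{cor:cpcp}, $Z$ has an equivalent norm $p$ satisfying (i). Take $r$ from Proposition~\ref{prop:third}, scaled so that $B_r\subset B_p$, and let $B_q$ be the closure of $B_p+\eps B_r$. Then $p/(1+\eps)\le q\le p$.

The bidual ball is $B_{p^{**}}+\eps B_{r^{**}}$. A non-zero functional attains its supremum over each summand at no more than one point, so the same holds for the sum. Thus $q^{**}$ is strictly convex. So is $q^{***}=p^{***}+\eps r^{***}$. Lastly, a non-empty relatively weakly open subset of $B_q$ contains a translate of such a subset of $B_p$. Its $q$-diameter is therefore at least $2/(1+\eps)$.
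\end{proof}

\begin{cor}\label{cor:SR}
There is a Banach space $Z$ with the D2P such that $Z^{**}$ is strictly convex, is strongly regular, and contains no isomorphic copy of $\ell_1$. In particular, $Z$ is strongly regular.
\end{cor}

\begin{proof}
Take $Z$ from Theorem~\ref{thm:example}. Neither $Z$ nor $Z^{**}/Z$ contains $\ell_1$, and not containing $\ell_1$ is a three-space property \cite[Theorem~3.2.d]{CG}. So $Z^{**}$ does not contain $\ell_1$. Nor does $Z^*$, since otherwise $\ell_\infty$ would be a quotient of $Z^{**}$, and copies of $\ell_1$ lift from quotients. Finally, the dual of a space not containing $\ell_1$ is strongly regular \cite[Chapter~VI]{GGMS}.
\end{proof}

\section{The local diameter 2 property+}\label{sec:plus}

The dual of a space with the Daugavet property is neither smooth nor strictly convex \cite[Theorem~2.1]{KMMP}. We show that exactly one of these conclusions survives for the LD2P+. The next theorem moves the non-smoothness in \cite[Corollary~3.7]{ALNT} from the bidual to the dual.

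\begin{thm}\label{thm:plus}
If $X$ has the LD2P+ and $0<\eps<1$, then some point of $S_{\Xs}$ has two supporting functionals at distance greater than $2-2\eps$. In particular, $\Xs$ is not smooth, and $S_{\Xss}$ contains line segments of length arbitrarily close to $2$.
\end{thm}

\begin{proof}
Fix $f_0\in S_{\Xs}$ and put
\[
 O=\{x\in X:f_0(x)>(1-\eps)\|x\|\},\qquad A=-S(f_0,\eps).
\]
If $x\in O$, then $x/\|x\|\in S(f_0,\eps)$. So there are $a_j\in A$ and $g_j\in S_{\Xs}$ with $g_j(x/\|x\|+a_j)\to2$, and then $g_j(x+a_j)\to\|x\|+1$. Thus Lemma~\ref{lem:baire} applies with $Y=X$. Let $x\in O$ and $w\in B_{\Xss}$ be given by it, and choose $f\in S_{\Xs}$ with $f(x)=\|x\|$. Both $x/\|x\|$ and $w$ support $B_{\Xs}$ at $f$, while $f_0(x/\|x\|)>1-\eps$ and $w(f_0)\le-1+\eps$.
\end{proof}

The norm in our last example is similar in spirit to those of \cite{AHNTT} and \cite{NPTV}.

\begin{prop}
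There is an equivalent norm on $C[0,1]$ with the LD2P+ and strictly convex dual.
\end{prop}

\begin{proof}
For a measure $\mu\in C[0,1]^*$ put
\[
 p^*(\mu)=\Bigl(\sum_{k=0}^\infty2^{-k}\Bigl(\int_0^1t^k\,d|\mu|(t)\Bigr)^2\Bigr)^{1/2}.
\]
This is an equivalent weak$^*$ lower semicontinuous norm, so it is dual to an equivalent norm $p$ on $C[0,1]$. If $p^*(\mu)=p^*(\nu)=p^*((\mu+\nu)/2)$, then the measures $|\mu|$, $|\nu|$ and $|\mu+\nu|/2$ have the same moments and are therefore equal. Comparing densities with respect to $|\mu|$ gives $\mu=\nu$. So $p^*$ is strictly convex.

Since $p^*(\mu)$ depends only on $|\mu|$,
\[
 p(x)=\sup\Bigl\{\int|x|\,d\lambda:\lambda\ge0,\ p^*(\lambda)\le1\Bigr\}.
\]
Let $S=S(\mu,\eps)$ be a slice of $B_p$, let $x\in S$ with $p(x)=1$, and let $\eta>0$. On the positive measures $p^*$ is weak$^*$ continuous, and $\mu$ has only countably many atoms. So there is $\lambda\ge0$, supported on a finite set $A$ with $|\mu|(A)=0$, such that $p^*(\lambda)\le1$ and $\int|x|\,d\lambda>1-\eta$. Choose a continuous $b:[0,1]\to[0,1]$, equal to $1$ on $A$, with $\int b\,d|\mu|$ so small that $y=(1-2b)x$ satisfies $\mu(y)>1-\eps$. As $|y|\le|x|$, we have $y\in S$. Finally,
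\[
 p(x-y)\ge2\int b|x|\,d\lambda>2-2\eta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLT} T.~A. Abrahamsen, P.~H\'ajek, V.~Lima, and S.~Troyanski, \emph{Strictly convex norms and the local diameter two property}, arXiv:2410.18473.

\bibitem{AHNTT} T.~A. Abrahamsen, P.~H\'ajek, O.~Nygaard, J.~Talponen, and S.~Troyanski, \emph{Diameter 2 properties and convexity}, Studia Math. \textbf{232} (2016), 227--242.

\bibitem{ALN} T.~A. Abrahamsen, V.~Lima, and O.~Nygaard, \emph{Remarks on diameter 2 properties}, J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem{ALNT} T.~A. Abrahamsen, V.~Lima, O.~Nygaard, and S.~Troyanski, \emph{Diameter two properties, convexity and smoothness}, Milan J. Math. \textbf{84} (2016), 231--242.

\bibitem{AOR} S.~Argyros, E.~Odell, and H.~Rosenthal, \emph{On certain convex subsets of $c_0$}, Lecture Notes in Math., vol. 1332, Springer, 1988, 80--111.

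\bibitem{BLR} J.~Becerra Guerrero, G.~L\'opez-P\'erez, and A.~Rueda Zoca, \emph{Extreme differences between weakly open subsets and convex combinations of slices in Banach spaces}, Adv. Math. \textbf{269} (2015), 56--70.

\bibitem{CG} J.~M.~F. Castillo and M.~Gonz\'alez, \emph{Three-space problems in Banach space theory}, Lecture Notes in Math., vol. 1667, Springer, 1997.

\bibitem{DKP} S.~Dantas, J.~K. Kaasik, and Y.~Perreau, \emph{A strictly convex and smooth Banach space with the Daugavet property}, arXiv:2609.12562.

\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson, and A.~Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem{FZZ} M.~Fabian, L.~Zaj\'{\i}\v{c}ek, and V.~Zizler, \emph{On residuality of the set of rotund norms on a Banach space}, Math. Ann. \textbf{258} (1982), 349--351.

\bibitem{GGMS} N.~Ghoussoub, G.~Godefroy, B.~Maurey, and W.~Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

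\bibitem{GMS} N.~Ghoussoub, B.~Maurey, and W.~Schachermayer, \emph{Geometrical implications of certain infinite-dimensional decompositions}, Trans. Amer. Math. Soc. \textbf{317} (1990), 541--584.

\bibitem{H} R.~Haller, \emph{Weak stability and binary convex combinations of slices}, arXiv:2608.11827.

\bibitem{HLP} R.~Haller, J.~Langemets, and M.~P\~oldvere, \emph{On duality of diameter 2 properties}, J. Convex Anal. \textbf{22} (2015), 465--483.

\bibitem{IK} Y.~Ivakhno and V.~Kadets, \emph{Unconditional sums of spaces with bad projections}, Visn. Khark. Univ., Ser. Mat. Prykl. Mat. Mekh. \textbf{645} (2004), 30--35.

\bibitem{KMMP} V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i}, and R.~Pay\'a, \emph{Convexity and smoothness of Banach spaces with numerical index one}, Illinois J. Math. \textbf{53} (2009), 163--182.

\bibitem{LR} G.~L\'opez-P\'erez and A.~Rueda Zoca, \emph{Strongly regular Banach spaces with big weakly open subsets in the unit ball}, arXiv:2607.12471.

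\bibitem{NPTV} O.~Nygaard, M.~P\~oldvere, S.~Troyanski, and T.~Viil, \emph{Strictly convex renormings and the diameter 2 property}, arXiv:2212.13606.

\bibitem{Ph} R.~R. Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed., Lecture Notes in Math., vol. 1757, Springer, 2001.

\end{thebibliography}

\end{document}
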